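\documentclass[oneeqnum,onethmnum,onetabnum]{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{observation}{\sc Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ext}[1]{\Lambda^{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rank}

\title{Optimal Sets of Stabilising Transformations for Periodic Orbits with Few Unstable Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of Schmelcher and Diakonos searches for periodic orbits of a map in $\R^n$ with a set of $2^n n!$ stabilising transformations. Crofts and Davidchack reduced this number to $2^k$, where $k$ is the number of unstable directions, by computing the transformations from an orbit that is already known. Their construction rests on a two-dimensional analysis and on numerical evidence. Here we prove that, for long orbits of dissipative systems, nothing about the system except $k$ has to be known. A randomly oriented set of $4^k$ explicit matrices stabilises any given orbit with probability as close to one as desired, and $4^k$ is the smallest number with this property. A single fixed set of fewer than $3kn4^k$ matrices stabilises all sufficiently long nondegenerate orbits of all such systems, and at least $(n-2k+2)4^{k-1}$ are needed. If the stable and unstable subspaces are approximately known, the optimal size of a random set drops to exactly $2^k$.
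\end{abstract}

\section{Introduction}\label{sec:intro}
Much of what can be computed about a chaotic system, including its invariant measure, entropy and Lyapunov exponents, can be expressed through its unstable periodic orbits~\cite{Cv}. Such calculations require long orbits, and these are hard to find, because the convergence basins of Newton-type methods shrink rapidly with the period~\cite{MY}.

Schmelcher and Diakonos (SD)~\cite{SD1,SD2} proposed to look for the fixed points of $f^p$, where $f:\R^n\to\R^n$, by following the flow
\begin{equation}\label{eq:flow}
 \dot x=C\,(f^p(x)-x)
\end{equation}
with a constant invertible matrix $C$. Davidchack and Lai~\cite{DL} supplied an efficient integrator for this flow. Let $x^*$ be a fixed point of $f^p$, with stability matrix $A=Df^p(x^*)$. We call $x^*$ and $A$ {\em nondegenerate} if $I-A$ is invertible. We say that $C$ {\em stabilises} them if all eigenvalues of $C(A-I)$ have negative real parts, so that $x^*$ attracts nearby solutions of (\ref{eq:flow}). A set of matrices stabilises $A$ if one of its members does. Since the right $C$ is not known beforehand, every member of a set has to be tried, and the cost of the search is proportional to the size of the set.

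The set proposed by SD consists of the $2^nn!$ signed permutation matrices. Their conjecture that it always suffices is not used below. For $n=2$, Pingel et al.~\cite{PSDB} found that three of these matrices are enough for saddles and sinks. Finite sets that work for every nondegenerate $A$ are known to exist in all dimensions; in adaptive control they are called spectrum unmixing sets~\cite{Ma,IL}. These sets make no use of the fact that the orbits of interest usually have only a few unstable directions.

Crofts and Davidchack~\cite{CD1} were able to exploit this fact. Given a known orbit (a seed) with $k$ real unstable eigenvalues, they use polar decompositions to build $2^k$ orthogonal matrices, which are aimed at orbits with eigenvectors similar to those of the seed. The set changes from seed to seed, and for $n>2$ the evidence that it reaches the intended orbits is numerical. They regarded a substantial reduction in the size of a universal set as unlikely, and they raised the problem of constructing transformations when no orbit is known. In later work~\cite{Cr,CD2} they computed an approximate unstable subspace and applied the $2^kk!$ SD matrices inside it, with success for the Kuramoto--Sivashinsky equation. That construction also needs local information about the system.

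In this paper we show that such information is not necessary, and we determine how much it saves. Write $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ for the singular values. The only property of long orbits that we use is that $\sigma_{k+1}(A)$ is small. This holds on hyperbolic sets with at most $k$ unstable directions, and also on any compact invariant set, hyperbolic or not, on which $(k+1)$-dimensional volumes contract uniformly. Table~\ref{tab:sum} summarises the results for $n\ge2k$. The numbers in its first two rows are exact and do not depend on $n$. The last row shows that the smallest universal set has size of order $n$ for each fixed $k$. For $n\ge 3k$ its two bounds differ by a factor of at most $36k$.

\begin{table}[ht]
\caption{Number of stabilising transformations for orbits with $k$ expanding directions and small $\sigma_{k+1}$. The lower bounds in the first two rows apply when $\varepsilon<2^{-k}$ and $\varepsilon<4^{-k}$, respectively.}\label{tab:sum}
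\begin{center}\footnotesize
\begin{tabular}{|l|l|c|c|c|}\hline
Information used & Orbits stabilised & Sufficient & Necessary & Theorems\\\hline
splitting at a seed & each, with probability $1-\varepsilon$ & $2^k$ & $2^k$ & \ref{th:seed}, \ref{th:lowrand}\\
none & each, with probability $1-\varepsilon$ & $4^k$ & $4^k$ & \ref{th:random}, \ref{th:lowrand}\\
none & all & $3kn4^k$ & $(n-2k+2)4^{k-1}$ & \ref{th:universal}, \ref{th:lowdet}\\\hline
\end{tabular}
\end{center}
\end{table}

Our matrices are products of reflections and shears of widely different strengths. The idea of controlling eigenvalues one at a time, by graded scales and the signs of leading minors, goes back to Fisher and Fuller~\cite{FF} and Ballantine~\cite{Ba}. Applied directly, it spends one sign on each of the $n$ eigenvalues. The new point is that a shear of rank $k$ controls the $k$ largest and the $k$ smallest eigenvalues at once, while a rank count keeps all the others in place.

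The paper is organised as follows. In \S\ref{sec:one} we treat one unstable direction and explain why orthogonal matrices have to be given up. In \S\ref{sec:ext} we extend the construction to any $k$. In \S\ref{sec:app} we apply it to periodic orbits, and in \S\ref{sec:low} we prove the lower bounds. The scope of the results is discussed in \S\ref{sec:last}.

\section{Stabilising transformations for one unstable direction}\label{sec:one}
Throughout we put $H=I-A$. Thus $C$ stabilises $A$ exactly when $CH$ is {\em positive stable}, that is, when its spectrum lies in the open right half-plane. Norms are Euclidean norms and the associated operator norms.

As a model of a long orbit with one unstable direction, take $A$ of rank one. Fix orthonormal vectors $a,b$ and a number $T>0$, and consider the four matrices
\begin{equation}\label{eq:four}
 C=I+(d-1)\,aa\tp+sT\,ab\tp,\qquad d,s\in\{\pm1\}.
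\end{equation}

\begin{theorem}\label{th:one}
Let $A$ be a nondegenerate matrix of rank one with $\|A\|\ge1$. If $T\,|b\tp Aa|>7\|A\|$, then one of the matrices {\rm(\ref{eq:four})} stabilises $A$.
\end{theorem}

\begin{proof}
The matrix $CH-I$ has rank at most two, and $\det C=d$. Hence the eigenvalues of $CH$ are $1$, repeated $n-2$ times, and the roots of $z^2-\tau z+d\det H$, where
\[
 \tau=\tr(CH)-(n-2)=2-\tr A+(d-1)\,a\tp Ha-sT\,b\tp Aa .
\]
The first three terms on the right add up to at most $4+3\|A\|\le7\|A\|$ in modulus. With $d=\sgn\det H$ and $s=-\sgn(b\tp Aa)$, both $\tau$ and $d\det H$ are positive. Both roots then have positive real parts.
\end{proof}

The condition on $T$ excludes only a thin set of directions $a,b$, so four matrices deal with most orbits in any dimension. No small set of orthogonal matrices can do the same.

\begin{theorem}\label{th:orth}
An orthogonal matrix stabilises $A=2uu\tp$ for a fraction at most $2e^{-n/4}$ of the unit vectors $u\in\R^n$.
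\end{theorem}

\begin{proof}
Here $H$ is a reflection. If $C$ is orthogonal and $CH$ is positive stable, then $\det C=-1$, so $C\tp w=-w$ for a unit vector $w$ that depends only on $C$. Since $CH$ is normal, its symmetric part is positive definite. Therefore $0<w\tp CHw=2(u\tp w)^2-1$. This confines $u$ to two spherical caps, each of measure at most $e^{-n/4}$~\cite[Lemma~2.2]{Ball}.
\end{proof}

Thus an orthogonal set chosen without knowledge of the system is exponentially large in $n$ even when $k=1$. The matrices (\ref{eq:four}) avoid this obstruction by their large entry $T$. For large $T$ it creates one large and one small eigenvalue of $CH$, and the two available signs make both of them positive.

\section{Extension to several unstable directions}\label{sec:ext}
Let $n\ge2k$. A {\em frame} is an orthonormal system $a_1,\dots,a_k,b_1,\dots,b_k$ in $\R^n$. For $T\ge1$ put
\[
 T_j=T^{k+1-j},\qquad W_j=T_1\cdots T_j\qquad(1\le j\le k),
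\]
and $W_0=1$. The {\em block} of the frame is the set of $4^k$ matrices
\begin{equation}\label{eq:block}
 C_{s,s'}=I+\sum_{j=1}^k\bigl[(d_j-1)\,a_ja_j\tp+s_jT_j\,a_jb_j\tp\bigr],\qquad d_j=-s_js'_j,
\end{equation}
where $s,s'\in\{\pm1\}^k$. Inverting the $2\times2$ matrix by which $C_{s,s'}$ acts on the plane of $a_j$ and $b_j$ gives the following.

\begin{observation}\label{ob:inv}
The matrix $C_{s,s'}-I$ has rank $k$, and $C_{s,s'}^{-1}=C_{s',s}$.
\end{observation}

To generalise the trace calculation of \S\ref{sec:one} we use exterior powers. For an $m\times m$ matrix $X$, let $e_j(X)=\tr\ext jX$ be the $j$th elementary symmetric function of its eigenvalues, with $e_0=1$. Recall that $\ext j(XY)=\ext jX\,\ext jY$ and $\|\ext jX\|=\sigma_1(X)\cdots\sigma_j(X)$. For invertible $X$,
\begin{equation}\label{eq:dual}
 e_{m-j}(X)=\det X\;e_j(X^{-1}),\qquad \|\ext{m-j}X\|=|\det X|\,\|\ext jX^{-1}\|.
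\end{equation}
We also need the inequality
\begin{equation}\label{eq:tensor}
 \|\ext j(X+Y)-\ext jX\|\le\sum_{i<j}\binom ji\|\ext iX\|\,\|Y\|^{j-i}.
\end{equation}
To obtain it, expand $(X+Y)^{\otimes j}$ and apply each term to an antisymmetric tensor, which is in particular antisymmetric in the $i$ slots where $X$ acts.

Write $a_{[j]}=a_1\wedge\dots\wedge a_j$, and similarly $b_{[j]}$. The role of $b\tp Aa$ is now played by the minors
\[
 \Delta_j(X)=\det\bigl(b_i\tp Xa_l\bigr)_{i,l\le j}=\langle b_{[j]},\ext jX\,a_{[j]}\rangle .
\]

\begin{lemma}\label{le:trace}
Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be two orthonormal systems in $\R^m$, and let $T\ge2^k$. Put $N=\sum_js_jT_ja_jb_j\tp$ and $C=N+O$, where $\|O\|\le1$. Then, for $1\le j\le k$ and every matrix $X$, we have $\|\ext jC\|\le2W_j$ and
\[
 \bigl|e_j(CX)-s_1\cdots s_jW_j\Delta_j(X)\bigr|\le 2^{m+k}\,T^{-1}W_j\|\ext jX\|.
\]
\end{lemma}

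\begin{proof}
The leading term in the singular value decomposition of $\ext jN$ is $L=s_1\cdots s_jW_j\,a_{[j]}b_{[j]}\tp$, and $\|\ext jN-L\|\le W_j/T$. By (\ref{eq:tensor}),
\[
 \|\ext jC-\ext jN\|\le(2^j-1)W_{j-1}\le(2^j-1)W_j/T.
\]
Hence $\|\ext jC-L\|\le2^jW_j/T$, which gives the first claim. For the second, multiply by $\ext jX$ and take the trace on a space of dimension at most $2^m$.
\end{proof}

The lemma applies to $C_{s,s'}$, for which $O=I+\sum_j(d_j-1)a_ja_j\tp$ is orthogonal. The next lemma is a quantitative form of the argument of Fisher and Fuller.

\begin{lemma}\label{le:roots}
Let $k\le m$, $0<c\le1$ and $T\ge2^{2m+6}c^{-2}$. Let $\omega_1\ge\dots\ge\omega_m>0$ satisfy $\omega_j\ge T\omega_{j+1}$ for $j\le\min(k,m-1)$, and put $\Omega_j=\omega_1\cdots\omega_j$. Suppose that a real $m\times m$ matrix $M$ satisfies
\begin{equation}\label{eq:dom}
 \|\ext jM\|\le2\Omega_j\quad(j\le m),\qquad e_j(M)\ge\tfrac c2\,\Omega_j\quad(j\le k).
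\end{equation}
Then $M$ has $k$ distinct real eigenvalues greater than $\omega_k/\sqrt T$.
\end{lemma}

\begin{proof}
Consider $\chi(z)=\det(I-M/z)=\sum_i(-1)^ie_i(M)z^{-i}$ at the points $z_j=\omega_j/\sqrt T$, $1\le j\le k$. We have $z_j/\omega_l\le T^{-1/2}$ for $l\le j$, and $\omega_l/z_j\le T^{-1/2}$ for $l>j$. Therefore $\Omega_iz_j^{-i}\le T^{-1/2}\Omega_jz_j^{-j}$ for every $i\ne j$. Since $|e_i(M)|\le2\binom mi\Omega_i$, the terms with $i\ne j$ contribute at most
\[
 2^{m+1}T^{-1/2}\Omega_jz_j^{-j}\le\tfrac c4\,\Omega_jz_j^{-j}
\]
to $\chi(z_j)$. So $\chi(z_j)$ has the sign $(-1)^j$. As $\chi(+\infty)=1$ and $z_1>\dots>z_k$, there are $k$ distinct zeros above $z_k$.
\end{proof}

The stability matrix of a long orbit has low rank only approximately. The following lemma absorbs the remainder, with a tolerance that depends neither on $\|M\|$ nor on the ambient dimension. The determinant bound for the resolvent in its proof is of a classical kind~\cite[Chap.~V]{GK}.

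\begin{lemma}\label{le:robust}
Let $M$ be an $m\times m$ matrix with real positive eigenvalues, and suppose that $e_j(M)\ge\alpha\|\ext jM\|$ for $0\le j\le m$, where $0<\alpha\le1$. Let $\widehat M=M\oplus I$, with an identity block of any size. Then $\widehat M(I-E)$ is positive stable whenever $\|E\|\le2^{-3m/2}\alpha$.
\end{lemma}

\begin{proof}
Let $z\neq0$ and $\operatorname{Re}z\ge0$. For $\mu>0$ we have $|1+\mu/z|\ge(1+\mu/|z|)/\sqrt2$. Taking the product over the eigenvalues of $M$ gives
\[
 |\det(I+M/z)|\ge2^{-m/2}\sum_je_j(M)|z|^{-j}\ge2^{-m/2}\alpha\sum_j\|\ext jM\|\,|z|^{-j}.
\]
On the other hand, (\ref{eq:tensor}) gives $\|\ext{m-1}(I+M/z)\|\le2^{m-1}\sum_j\|\ext jM\|\,|z|^{-j}$. By (\ref{eq:dual}), it follows that $\|(I+M/z)^{-1}\|\le2^{3m/2-1}/\alpha$. The same bound holds for $\widehat M$, because $|1+1/z|\ge1$. Hence
\[
 \|(z+\widehat M)^{-1}\widehat M\|=\|I-(I+\widehat M/z)^{-1}\|<2^{3m/2}/\alpha .
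\]
Consequently $z+\widehat M(I-E)=(z+\widehat M)\,[I-(z+\widehat M)^{-1}\widehat ME]$ is invertible. It is also invertible for $z=0$, since $\|E\|<1$.
\end{proof}

We can now prove the result on which all our seed-free constructions rest.

\begin{theorem}\label{th:key}
Let $H_0$ be invertible, with $\rk(H_0-I)\le k$. Suppose that, for some $0<c\le1$, a frame satisfies
\begin{equation}\label{eq:trans}
 |\Delta_j(H_0)|\ge c\|\ext jH_0\|,\qquad|\Delta_j(H_0^{-1})|\ge c\|\ext jH_0^{-1}\|\qquad(1\le j\le k).
\end{equation}
If $T\ge2^{8k+6}c^{-2}$, then the block of this frame contains a matrix $C$ such that $CH_0(I-E)$ is positive stable whenever $\|E\|\le2^{-10k-2}c$.
\end{theorem}

\begin{proof}
Choose $s$ and $s'$ so that
\[
 s_1\cdots s_j\,\Delta_j(H_0)>0,\qquad s'_1\cdots s'_j\,\Delta_j(H_0^{-1})>0\qquad(1\le j\le k),
\]
and let $C=C_{s,s'}$. Let $S$ be the span of the frame and of the ranges of $H_0-I$ and $(H_0-I)\tp$. Its dimension $m$ satisfies $2k\le m\le4k$. Both $C$ and $H_0$ preserve $S$ and act as the identity on $S^\perp$. We restrict them to $S$, which preserves (\ref{eq:trans}), and put $M=CH_0$.

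{\em Large eigenvalues.} Each of $C$ and $H_0$ is the identity on a subspace of $S$ of dimension at least $m-k\ge k$. By the minimax principle, each of them has $\sigma_k\ge1\ge\sigma_{k+1}$. Put $\omega_j=T_j\sigma_j(H_0)$ for $j\le k$, and $\omega_j=1$ for $j>k$. Then $\omega_j\ge T\omega_{j+1}$ for $j\le k$. Lemma~\ref{le:trace} gives $\|\ext jM\|\le2\Omega_j$ for $j\le k$, and the bound on $\sigma_{k+1}$ extends this to all $j$. Since $2^{m+k}/T\le c/2$, the same lemma gives $e_j(M)\ge\frac c2\Omega_j$ for $j\le k$. By Lemma~\ref{le:roots}, $M$ has $k$ distinct real eigenvalues greater than $\omega_k/\sqrt T>1$.

{\em Small eigenvalues.} By Observation~\ref{ob:inv}, $M^{-1}=H_0^{-1}C_{s',s}$, and $e_j(M^{-1})=e_j(C_{s',s}H_0^{-1})$. The preceding argument therefore applies to $M^{-1}$. It shows that $M$ has $k$ distinct eigenvalues in $(0,1)$.

{\em Remaining eigenvalues.} Since $\rk(M-I)\le2k$, the other $m-2k$ eigenvalues equal $1$. Thus the whole spectrum of $M$ is real and positive.

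{\em Perturbation.} For $j\le k$, (\ref{eq:dom}) gives $e_j(M)\ge\frac c4\|\ext jM\|$. The same inequality holds for $M^{-1}$, so by (\ref{eq:dual}) it holds for $M$ when $j\ge m-k$. For $k<j<m-k$, let $\pi$ be the product of the $k$ largest eigenvalues of $M$. Then
\[
 e_j(M)\ge\pi\ge2^{-m}e_k(M)\ge2^{-m}\tfrac c2\,\Omega_k\ge2^{-m}\tfrac c4\|\ext jM\|.
\]
Lemma~\ref{le:robust} now applies with $\alpha=2^{-m-2}c$, and $2^{-3m/2}\alpha\ge2^{-10k-2}c$.
\end{proof}

To restate this in terms of $A$, suppose that $A$ is nondegenerate and
\begin{equation}\label{eq:split}
 A=R_0+E,\qquad\rk R_0=k,\qquad\sigma_k(R_0)\ge\gamma,\qquad\|E\|\le\eta,
\end{equation}
with $0<\gamma\le1$ and $\eta<1$. If $\sigma_k(A)\ge\gamma$ and $\sigma_{k+1}(A)\le\eta$, truncating the singular value decomposition provides such a splitting. Define
\begin{equation}\label{eq:RR}
 R=R_0(I-E)^{-1},\qquad H_0=I-R,\qquad\widetilde R=I-H_0^{-1}.
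\end{equation}
Then $H=H_0(I-E)$, so $H_0$ is indeed invertible. Since $\widetilde R=-RH_0^{-1}=-H_0^{-1}R$, the matrices $R$ and $\widetilde R$ have the same range and the same kernel.

\begin{corollary}\label{co:key}
Suppose that a frame satisfies $|\Delta_j(X)|\ge c_0\|\ext jX\|$ for $X=R,\widetilde R$ and $1\le j\le k$, where $0<c_0\le1$. Put $c=c_0(\gamma/4)^k$. If $T\ge2^{8k+6}c^{-2}$ and $\eta\le2^{-10k-2}c$, then the block of the frame stabilises $A$.
\end{corollary}

\begin{proof}
We have $\sigma_k(R)\ge\gamma/2$. Let $x\perp\ker R$ and $y=H_0x$. Then $|\widetilde Ry|=|Rx|$ and $|y|\le|x|+|Rx|\le(3/\gamma)|Rx|$. These vectors $y$ fill a subspace of dimension $k$, so $\sigma_k(\widetilde R)\ge\gamma/3$. For both choices of $X$ and for $j\le k$ it follows that
\[
 \sigma_j(I-X)\le1+\sigma_j(X)\le(4/\gamma)\,\sigma_j(X).
\]
Moreover, $\Delta_j(I-X)=(-1)^j\Delta_j(X)$, because $b_i\perp a_l$. Hence (\ref{eq:trans}) holds, and Theorem~\ref{th:key} applies.
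\end{proof}

\section{Application to periodic orbits}\label{sec:app}
It remains to find frames that meet the hypothesis of Corollary~\ref{co:key}. We first choose one frame at random, and then a fixed collection of frames that works for every orbit. Finally, we consider what a seed adds.

\subsection{A random set of $4^k$ transformations}
By a random orthonormal system we mean one drawn from the orthogonally invariant distribution. The volume of the parallelepiped spanned by $x_1,\dots,x_j$ is denoted by $\vol(x_1,\dots,x_j)$.

\begin{lemma}\label{le:ball}
Let $X$ be an $n\times n$ matrix of rank $k$, with $n\ge2k$, and let $0<t\le1$. With probability at least $1-3k^2t\sqrt n$, a random frame satisfies $|\Delta_j(X)|\ge t^{3k}\|\ext jX\|$ for all $1\le j\le k$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_j$ be a random orthonormal system in a space of dimension at most $n$, and let $P_Z$ be the orthogonal projection onto a fixed subspace $Z$ of dimension at least $j$. We claim that
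\begin{equation}\label{eq:ball}
 \Pr\bigl[\vol(P_Zx_1,\dots,P_Zx_j)<t^j\bigr]\le jt\sqrt n.
\end{equation}
Given $x_1,\dots,x_{i-1}$, choose a unit vector $w\in Z$ orthogonal to them. The distance from $P_Zx_i$ to the span of its predecessors is at least $|w\tp x_i|$. The vector $x_i$ is uniform on the unit sphere of a space that contains $w$ and has some dimension $q\le n$. Hence $|w\tp x_i|<t$ with probability at most $t\sqrt q$. (For $q\ge3$ the density of $w\tp x_i$ is at most $\sqrt{q/2\pi}$; the cases $q\le2$ are immediate.) This proves (\ref{eq:ball}), which we now use three times.

(i) Let $Z$ be spanned by the first $j$ right singular vectors of $X$. Outside an event of probability $jt\sqrt n$,
\[
 \vol(Xa_1,\dots,Xa_j)\ge\|\ext jX\|\vol(P_Za_1,\dots,P_Za_j)\ge t^j\|\ext jX\|.
\]

(ii) Let $u_1,\dots,u_k$ be an orthonormal basis of the range $U$ of $X$, and let $Q$ be the orthogonal projection onto $\{a_1,\dots,a_k\}^\perp$. Take $Z=U^\perp$. Outside an event of probability $kt\sqrt n$,
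\[
 \vol(Qu_1,\dots,Qu_k)=\vol(u_1,\dots,u_k,a_1,\dots,a_k)=\vol(P_Za_1,\dots,P_Za_k)\ge t^k.
\]
The singular values of $Q|_U$ are at most one, and their product is at least $t^k$. So $Q$ multiplies every $j$-dimensional volume in $U$ by at least $t^k$.

(iii) Given the $a_i$, the $b_i$ form a random orthonormal system in the range of $Q$. Let $Z$ be spanned by $QXa_1,\dots,QXa_j$. Then
\[
 |\Delta_j(X)|=\vol(QXa_1,\dots,QXa_j)\,\vol(P_Zb_1,\dots,P_Zb_j),
\]
and the last factor is at least $t^j$ outside an event of probability $jt\sqrt n$.

Together these give $|\Delta_j(X)|\ge t^{2j+k}\|\ext jX\|$ for all $j$. The exceptional probabilities add up to at most $(k^2+2k)t\sqrt n\le3k^2t\sqrt n$.
\end{proof}

\begin{theorem}\label{th:random}
Let $n\ge2k$ and $0<\varepsilon<1$, and put
\[
 t=\frac{\varepsilon}{6k^2\sqrt n},\qquad c=\Bigl(\frac{t^3}4\Bigr)^k,\qquad T=2^{8k+6}c^{-2},\qquad\eta=2^{-10k-2}c.
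\]
Every nondegenerate $A$ with $\sigma_k(A)\ge1$ and $\sigma_{k+1}(A)\le\eta$ is stabilised, with probability at least $1-\varepsilon$, by one of the $4^k$ matrices in the block of a random frame.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:ball} to $R$ and to $\widetilde R$, and then Corollary~\ref{co:key} with $\gamma=1$ and $c_0=t^{3k}$.
\end{proof}

No bound on $\|A\|$, on the distance of its eigenvalues from $1$, or on the angles between its eigenvectors is required. Also, $\log(1/\eta)=O(k\log(n/\varepsilon))$. Hence, on a hyperbolic set with $k$ unstable directions and given hyperbolicity constants, the theorem covers all periods beyond $O(k\log(n/\varepsilon))$. Taking $\varepsilon=\frac12$ and independent frames, we see that $\lceil\log_2(K/\delta)\rceil$ blocks stabilise all of $K$ given points of this kind with probability at least $1-\delta$.

\subsection{A universal set}
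To cover all orbits at once we use a dimension count, like the one for test sets of polynomials in~\cite{HS}. We need the following standard facts about semi-algebraic sets~\cite[\S2.8, \S9.3]{BCR}. Taking the closure preserves dimension. If all nonempty fibres of a semi-algebraic map have dimension at least (at most) $q$, then the dimension of its domain is at least (at most) that of its image plus $q$.

\begin{lemma}\label{le:frames}
Let $m\ge2k$. For almost every choice of $2km$ frames in $\R^m$ there is a constant $0<c_*\le1$ with the following property. For any two $m\times m$ matrices $X_1,X_2$ of rank $k$ with a common range and a common kernel, one of the frames satisfies
\[
 |\Delta_j(X_i)|\ge c_*\|\ext jX_i\|\qquad(i=1,2,\ \ 1\le j\le k).
\]
\end{lemma}

\begin{proof}
The pairs $(X_1,X_2)$ form a semi-algebraic set of dimension $2k(m-k)+2k^2=2km$. To each pair assign the tuple $Y=(Y_{ij})$, where $Y_{ij}=\ext jX_i/\|\ext jX_i\|$. The tuple is unchanged when $X_1$ is multiplied by a positive number. Hence the closure $\mathcal Y$ of the set of these tuples is a compact semi-algebraic set of dimension less than $L=2km$.

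Let $\mathcal F$ be the manifold of frames. For $Y\in\mathcal Y$ and $F\in\mathcal F$ put
\[
 \varphi(Y,F)=\min_{i,j}|\langle b_{[j]},Y_{ij}\,a_{[j]}\rangle|.
\]
This function is continuous and semi-algebraic. If $Y$ comes from a pair, Lemma~\ref{le:ball} gives $\Pr[\varphi(Y,F)<t^{3k}]\le6k^2t\sqrt m$. By Fatou's lemma, the inequality persists for every $Y\in\mathcal Y$. So the zero set of $\varphi(Y,\cdot)$ has measure zero, and therefore has dimension at most $\dim\mathcal F-1$.

It follows that the set
\[
 \{(Y,F_1,\dots,F_L):\ \varphi(Y,F_l)=0\text{ for all }l\}
\]
has dimension at most $\dim\mathcal Y+L(\dim\mathcal F-1)<L\dim\mathcal F$. Its projection to $\mathcal F^L$ has measure zero. For frames outside this projection, $\max_l\varphi(\cdot,F_l)$ is positive on the compact set $\mathcal Y$. We take $c_*$ to be its minimum.
\end{proof}

For a discretised partial differential equation, the expanding directions can typically be recognised from a fixed number $m$ of low modes, however large $n$ is. We build this possibility into the next statement. Identify $\R^m$ with the span of the first $m$ coordinate vectors of $\R^n$, and let $P$ be the orthogonal projection onto it. Call a subspace {\em $\kappa$-visible} if $|Pv|\ge\kappa|v|$ for all its vectors. When $m=n$, every subspace is $1$-visible.

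\begin{theorem}\label{th:modes}
Let $m\ge2k$ and $0<\gamma,\kappa\le1$. There exist $2km$ frames in $\R^m$ and numbers $T,\eta>0$ such that the following holds for every $n\ge m$. The $2km\,4^k$ matrices in the blocks of these frames stabilise every nondegenerate $n\times n$ matrix $A$ of the form {\rm(\ref{eq:split})} for which the ranges of $R_0$ and $R_0\tp$ are $\kappa$-visible.
\end{theorem}

\begin{proof}
Take the frames from Lemma~\ref{le:frames}, and require $\eta\le\kappa/4$. The common range of $R$ and $\widetilde R$ is that of $R_0$. If $w$ lies in their common row space, then $(I-E\tp)w$ lies in the range of $R_0\tp$. Hence
\[
 |Pw|\ge\kappa(1-\eta)|w|-\eta|w|\ge\tfrac\kappa2|w|.
\]
Consequently $PRP$ and $P\widetilde RP$, regarded as $m\times m$ matrices, have rank $k$, a common range and a common kernel. For $X=R,\widetilde R$ we also have $\sigma_j(PXP)\ge\frac12\kappa^2\sigma_j(X)$ and $\Delta_j(PXP)=\Delta_j(X)$. So one of the frames meets the hypothesis of Corollary~\ref{co:key} with $c_0=c_*(\kappa^2/2)^k$. That corollary supplies values of $T$ and $\eta$ that do not depend on $n$.
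\end{proof}

The number of unstable directions may vary from orbit to orbit. Allowing for this changes the count only by a constant factor.

\begin{theorem}\label{th:universal}
For $n\ge2k$ there exist $\eta>0$ and a set $\mathcal C_{n,k}$ of fewer than $3kn4^k$ matrices that stabilises every nondegenerate $n\times n$ matrix $A$ with $\sigma_{k+1}(A)\le\eta$.
\end{theorem}

\begin{proof}
Put $\gamma_1=\frac12$. For $r=1,\dots,k$ in turn, apply Theorem~\ref{th:modes} with rank $r$, $m=n$, $\kappa=1$ and $\gamma=\gamma_r$. This gives a set $\mathcal C_r$ and a tolerance $\eta_r$, and we put $\gamma_{r+1}=\min(\gamma_r,\eta_r)$. Let $\eta=\gamma_{k+1}$ and $\mathcal C_{n,k}=\{I\}\cup\mathcal C_1\cup\dots\cup\mathcal C_k$. This set has at most $1+\sum_{r=1}^k2rn4^r<3kn4^k$ elements.

Given $A$, let $r\le k$ be the least nonnegative integer with $\sigma_{r+1}(A)\le\gamma_{r+1}$. If $r=0$, then $\|A\|\le\frac12$ and $I$ stabilises $A$. Otherwise $\sigma_r(A)>\gamma_r$ and $\sigma_{r+1}(A)\le\eta_r$, so $\mathcal C_r$ stabilises $A$.
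\end{proof}

\begin{corollary}\label{co:dyn}
Let $\mathcal K$ be a compact invariant set of a $C^1$ map $f$ of $\R^n$, with $n\ge2k$.

{\rm(a)} Suppose that $\max_{\mathcal K}\|\ext{k+1}Df^q\|<1$ for some $q$, or that $\mathcal K$ is uniformly hyperbolic with at most $k$ unstable directions. Then, for all sufficiently large $p$, the set $\mathcal C_{n,k}$ stabilises every nondegenerate fixed point of $f^p$ in $\mathcal K$.

{\rm(b)} Suppose that $\mathcal K$ is uniformly hyperbolic, with splitting $\mathcal E^u_x\oplus\mathcal E^s_x$ and $\dim\mathcal E^u_x=k$. Suppose also that all the spaces $\mathcal E^u_x$ and $(\mathcal E^s_x)^\perp$ are $\kappa$-visible for some $m\ge2k$. Then the same conclusion holds for a set of $2km\,4^k$ matrices, regardless of $n$.
\end{corollary}

\begin{proof}
Under the first hypothesis in (a), submultiplicativity shows that $\|\ext{k+1}Df^p\|\to0$ uniformly on $\mathcal K$. Since $\sigma_{k+1}^{k+1}\le\sigma_1\cdots\sigma_{k+1}$, Theorem~\ref{th:universal} applies for large $p$.

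In the hyperbolic case, let $\Pi$ be the projection onto $\mathcal E^u_{x^*}$ along $\mathcal E^s_{x^*}$. Put $R_0=A\Pi$ and $E=A(I-\Pi)$. Then $\|E\|\to0$ uniformly as $p\to\infty$, and $\sigma_{k+1}(A)\le\|E\|$, which completes (a). In (b) we have in addition $\sigma_k(R_0)\ge1$ for large $p$, and the ranges of $R_0$ and $R_0\tp$ are $\mathcal E^u_{x^*}$ and $(\mathcal E^s_{x^*})^\perp$. Theorem~\ref{th:modes} applies.
\end{proof}

The same set $\mathcal C_{n,k}$ serves all the systems in (a). Only the period from which it is guaranteed to work depends on the system.

\subsection{Transformations built from a seed}
Suppose that a seed supplies an approximation $\Pi_0$, of rank $k$, to the projection onto the unstable subspace along the stable one. We use coordinates in which $\Pi_0=I_k\oplus0$. Let $\mathcal B(\delta)$ be the set of nondegenerate matrices $A$ that commute with some projection $\Pi$ satisfying
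\[
 \|\Pi-\Pi_0\|\le\delta,\qquad\|A(I-\Pi)\|\le\delta .
\]

\begin{theorem}\label{th:seed}
For every $0<\varepsilon<1$ there exist $\delta>0$ and a random set of $2^k$ matrices that stabilises each $A\in\mathcal B(\delta)$ with probability at least $1-\varepsilon$.
\end{theorem}

\begin{proof}
Put $t=\varepsilon/(2k^{5/2})$, $c=t^{2k}$ and $T=2^{8k+6}c^{-2}$. Take independent random orthonormal bases $(a_j)$ and $(b_j)$ of $\R^k$. The set consists of the matrices
\[
 C=N\oplus I,\qquad N=\sum_js_jT_ja_jb_j\tp,\qquad s\in\{\pm1\}^k .
\]
Below, the constants in $O(\delta)$ depend only on $k$ and $\varepsilon$.

Let $V=\Pi\Pi_0+(I-\Pi)(I-\Pi_0)$. Then $V=I+O(\delta)$ and $\Pi V=V\Pi_0$. Hence $V^{-1}HV=H_u\oplus H_s$, with $H_u$ invertible and $H_s=I+O(\delta)$. Steps (i) and (iii) of Lemma~\ref{le:ball}, with $Q=I$, show that $|\Delta_j(H_u)|\ge c\|\ext jH_u\|$ for all $j\le k$, except with probability $(k^2+k)t\sqrt k\le\varepsilon$.

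Choose $s$ with $s_1\cdots s_j\Delta_j(H_u)>0$ for all $j$, and put $M=NH_u$. Apply Lemmas~\ref{le:trace} and~\ref{le:roots} with $m=k$ and $\omega_j=T_j\sigma_j(H_u)$. They show that the eigenvalues of $M$ are real and positive, and that $e_j(M)\ge\frac c4\|\ext jM\|$ for all $j$.

Since $\|C\|\le T^k$ and $\|C^{-1}\|\le1$, we can write $V^{-1}CV=(I+D)C$ with $D=O(\delta)$. Thus $CH$ is similar to $(M\oplus I)(I\oplus H_s)(I+D)$. By Lemma~\ref{le:robust}, this matrix is positive stable when $\delta$ is small enough.
\end{proof}

This set has the same size as that of~\cite{CD1}, but it makes no assumption about the eigenvalues or eigenvectors inside the unstable subspace. The difference matters already for $k=3$. For a seed with stability matrix $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)\oplus0$, where all $\lambda_i>1$, the construction of~\cite{CD1} returns the matrices $\operatorname{diag}(\pm1,\pm1,\pm1)\oplus I$. Let $J$ be a cyclic permutation matrix of order three, and let $\rho>2$. The matrix $(I+\rho J)\oplus0$ has the same stable and unstable subspaces as the seed. None of the eight transformations stabilises it, because $\operatorname{diag}(\pm1,\pm1,\pm1)J$ has characteristic polynomial $z^3\pm1$.

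\section{Lower bounds}\label{sec:low}
We now show that the sizes obtained above cannot be much reduced, whatever real matrices are allowed. Singular matrices stabilise nothing, so we may assume that all members of a set are invertible. We use repeatedly the fact that a real positive stable matrix and its inverse have all their coefficients $e_j$ positive.

\begin{theorem}\label{th:lowrand}
Let $\mathcal C$ be a random set of at most $K$ matrices, with any distribution.

{\rm(a)} Let $n\ge2k$ and $\eta>0$. If $\mathcal C$ stabilises every nondegenerate $A$ with $\sigma_k(A)\ge1$ and $\sigma_{k+1}(A)\le\eta$ with probability at least $1-\varepsilon$, then $K\ge(1-\varepsilon)4^k$.

{\rm(b)} Let $\delta>0$. If $\mathcal C$ stabilises every $A\in\mathcal B(\delta)$ with probability at least $1-\varepsilon$, then $K\ge(1-\varepsilon)2^k$.
\end{theorem}

\begin{proof}
(a) Fix a frame. For invertible $C$, the matrix $X=C(I-E)$ runs through all matrices as $E$ does. Hence, for almost every $E$, all the minors $\Delta_j(X)$ and $\Delta_j(X^{-1})$ are defined and nonzero. By Fubini's theorem we can fix $E$, with $\|E\|\le\min(\eta,\frac12)$, so that this holds almost surely for every $C\in\mathcal C$.

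Consider the $4^k$ nondegenerate matrices
\[
 A_{s,s'}=I-(I-E)C_{s,s'}=E+(I-E)(I-C_{s,s'}).
\]
They satisfy $\sigma_{k+1}\le\eta$ and $\sigma_k\ge(T-1)/2$, so they belong to the class for $T\ge3$. We have $C(I-A_{s,s'})=XC_{s,s'}$. By Lemma~\ref{le:trace}, as $T\to\infty$,
\begin{align*}
 e_j(XC_{s,s'})&=W_j\,[\,s_1\cdots s_j\,\Delta_j(X)+o(1)\,],\\
 e_j\bigl((XC_{s,s'})^{-1}\bigr)&=W_j\,[\,s'_1\cdots s'_j\,\Delta_j(X^{-1})+o(1)\,].
\end{align*}
Positivity of these numbers for $j\le k$ determines $s$ and $s'$. So, for large $T$, each $C$ stabilises at most one of the $A_{s,s'}$. The number of them stabilised by $\mathcal C$ is bounded by $4^k$, and almost surely it is eventually at most $K$. Its expectation is at least $(1-\varepsilon)4^k$ for every $T\ge3$. The claim follows from Fatou's lemma.

(b) By (\ref{eq:ball}), an invertible $C$ has all $\Delta_j(C)\ne0$ for almost every pair of orthonormal systems $(a_j)$, $(b_j)$ in $\R^n$. By Fubini's theorem we can fix a pair for which this holds almost surely on $\mathcal C$, with both systems as close as we wish to the first $k$ coordinate vectors.

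Put $A_s=-\sum_js_jT_ja_jb_j\tp$. Let $\Pi$ be the projection onto the span of the $a_j$ along $\{b_1,\dots,b_k\}^\perp$. It is close to $\Pi_0$, and $A_s=\Pi A_s=A_s\Pi$. The $k$ nonzero eigenvalues of $A_s$ tend to infinity in modulus with $T$. Hence $A_s\in\mathcal B(\delta)$ for large $T$. Lemma~\ref{le:trace}, with $O=I$, gives
\[
 e_j\bigl(C(I-A_s)\bigr)=W_j\,[\,s_1\cdots s_j\Delta_j(C)+o(1)\,].
\]
For large $T$, each $C$ therefore stabilises at most one of the $2^k$ matrices $A_s$, and we conclude as before.
\end{proof}

For universal sets there is an additional factor of order $n$. It is present even if we ask only for saddles with real multipliers of one prescribed modulus. Fix $\lambda>1$. Let $\mathcal S(n,k)$ be the set of $n\times n$ matrices $A$ of rank $k$ with $\sigma_k(A)\ge\lambda$ that have $k$ eigenvalues in $\{\lambda,-\lambda\}$, counted with multiplicity, at least one of them being $\lambda$.

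\begin{theorem}\label{th:lowdet}
For $n\ge2k$, every set that stabilises all of $\mathcal S(n,k)$ has at least $(n-2k+2)4^{k-1}$ elements.
\end{theorem}

\begin{proof}
Say that an invertible $C$ {\em weakly stabilises} $A$ if the spectrum of $CH$ lies in the closed right half-plane. We prove the bound for finite sets $\mathcal C$ that weakly stabilise all of $\mathcal S(n,k)$, by induction on $k$.

\underline{Case $k=1$.} Let $A=\lambda uu\tp$, with $|u|=1$. Since $\det H<0$, only matrices with $\det C<0$ can weakly stabilise $A$. Each of these has a real left eigenvector $w$ with a negative eigenvalue. If $|\mathcal C|<n$, we can choose $u$ orthogonal to all these vectors. Then $w\tp H=w\tp$, so $w$ is also a left eigenvector of $CH$, with the same negative eigenvalue. This contradiction shows that $|\mathcal C|\ge n$.

\underline{Case $k\ge2$.} For $A\in\mathcal S(n,k)$ the matrix $H$ has the eigenvalues $1$ and $1-\lambda<0$. Multiples of the identity are therefore of no use, and we remove them from $\mathcal C$. For any other $C$, almost every unit vector is not an eigenvector. So we can fix orthonormal vectors $a,b$ such that
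\[
 \beta=b\tp Ca\ne0,\qquad\beta'=b\tp C^{-1}a\ne0\qquad\text{for all }C\in\mathcal C.
\]
Let $A'\in\mathcal S(n-2,k-1)$ act on $\{a,b\}^\perp$, and put $H'=I-A'$. For $\theta\in\{1-\lambda,1+\lambda\}$ and real $t$, define, in an orthonormal basis that begins with $a,b$,
\[
 H_t=\begin{pmatrix}\theta&t\\0&1\end{pmatrix}\oplus H'.
\]
Then $I-H_t\in\mathcal S(n,k)$. As $|t|\to\infty$,
\[
 \tr(CH_t)=\beta t+O(1),\qquad\tr\bigl((CH_t)^{-1}\bigr)=-\beta't/\theta+O(1).
\]
Weak stabilisation makes both traces nonnegative. For large $|t|$ this requires
\begin{equation}\label{eq:type}
 \sgn t=\sgn\beta,\qquad\sgn\theta=-\sgn(\beta\beta').
\end{equation}
The right-hand sides divide $\mathcal C$ into four disjoint classes.

Next, delete from $C^{-1}$ the row of $a$ and the column of $b$, and write what remains as
\[
 B=\begin{pmatrix}\beta'&y\tp\\x&D\end{pmatrix}.
\]
Cramer's rule gives $\det B=\pm\beta/\det C\ne0$. Hence the Schur complement $D'=D-xy\tp/\beta'$ is invertible. Put $C'=(D')^{-1}$; this matrix depends only on $C$, $a$ and $b$. The polynomial $\det(zC^{-1}-H_t)$ is affine in $t$, and the coefficient of $t$ is
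\[
 \pm\det\begin{pmatrix}z\beta'&zy\tp\\zx&zD-H'\end{pmatrix}=\pm z\beta'\det(zD'-H').
\]
Divide by $t$ and apply Hurwitz's theorem on the zeros of a limit. It follows that every eigenvalue of $C'H'$ is a limit of eigenvalues of $CH_t$ as $|t|\to\infty$.

Now fix $\theta$, the sign of $t$, and $A'$. Since $\mathcal C$ is finite, some $C\in\mathcal C$ weakly stabilises $I-H_t$ for an unbounded sequence of values of $t$ with this sign. This $C$ lies in the class specified by (\ref{eq:type}), and $C'$ weakly stabilises $A'$. Thus, for each of the four classes, the corresponding matrices $C'$ weakly stabilise all of $\mathcal S(n-2,k-1)$. By induction, each class has at least $(n-2k+2)4^{k-2}$ elements.
\end{proof}

For a set below this bound, the proof produces an $A$ such that every $CH$ has an eigenvalue in the open left half-plane. The failure therefore persists on a neighbourhood of $A$, and it does not depend on the stable multipliers being exactly zero.

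\section{Discussion and Conclusions}\label{sec:last}
We have constructed stabilising transformations for long periodic orbits from the dimension $n$ and the number $k$ of unstable directions alone. This answers the question raised in~\cite{CD1} of how to proceed when no orbit is known. It also shows that universal sets can be made very much smaller than the SD set: for fixed $k$, their optimal size is linear in $n$. If a small probability of missing a given orbit is accepted, the optimal size is exactly $4^k$. A seed reduces this to $2^k$. The reason for the difference is that $I-A$ can have $k$ very small singular values as well as $k$ very large ones. Knowledge of the splitting lets us act on the unstable subspace alone, where a total of $k$ signs suffices.

The matrices (\ref{eq:block}) can be stored and applied in $O(kn)$ operations. They can also be used in the semi-implicit Euler scheme of~\cite{DL}, if the transpose of $C$ that appears there is replaced by its inverse. Observation~\ref{ob:inv} gives this inverse in closed form.

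The results have several limitations. They concern the local asymptotic stability of the flow (\ref{eq:flow}), and they give no estimate of the convergence basins, so they do not prove that a particular search is complete. Short orbits, for which $\sigma_{k+1}$ is not yet small, are not covered. The value of $\eta$ is explicit in Theorem~\ref{th:random}, but in Theorems~\ref{th:modes} and~\ref{th:universal} it comes from a compactness argument. The values of $T$ in our proofs are very large, and they would make the flow stiff. Theorem~\ref{th:orth} shows that orthogonality cannot be retained, but we have not determined how small $T$ may be, and we have not tested the transformations numerically. Finally, a factor of order $k$ remains between the bounds for universal sets when $n\ge3k$. We do not know whether their optimal size is closer to $n4^k$ or to $kn4^k$.

\end{document}
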